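# Second-order protection of SU(N) symmetry in two-orbital spin-exchange interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin exchange between the ¹S₀ and ³P₀ orbitals of ¹⁷³Yb has been found to be SU(6)-symmetric at the percent level. The accepted theoretical estimate of the violation, 10⁻³, is of first order in the hyperfine coupling. We prove that the s-wave scattering lengths have no first-order term, even when molecular curves cross or become degenerate, and we constrain their spin dependence at every order. The leading violation consists of two explicit operators. For a van der Waals interaction we solve the coupling to higher partial waves exactly and show that the measured scattering lengths exclude its resonant enhancement. A semiclassical estimate then puts the spin dependence of the scattering phase between 10⁻⁶ and a few times 10⁻⁵, barring an accidental molecular resonance.

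---

Orbital magnetism with alkaline-earth-like fermions relies on two properties of their collisions [1]. Atoms in the orbitals $g={}^1S_0$ and $e={}^3P_0$ must exchange their nuclear spins, and they must do so in the same way for all $N=2I+1$ spin states. Scazza et al. [2] established both properties for ¹⁷³Yb, testing the symmetry to 0.9% of the scattering length $a_{eg}^-$. Other experiments observed coherent exchange [3], the corresponding symmetry in ⁸⁷Sr [4], and an orbital Feshbach resonance [5]. A later test in ¹⁷¹Yb–¹⁷³Yb mixtures had a resolution of a few Bohr radii [6]. None of them resolved a violation.

The theoretical benchmark is due to Gorshkov et al. [1] and is still quoted in reviews [7,8]. Molecular curves that are separated by the fine structure at long range can approach each other during a collision. Second-order perturbation theory was therefore set aside for the $e$ orbital in favour of a conservative first-order phase, $E_{\rm hf}\tau/\hbar\sim10^{-3}$, with a collision time $\tau\approx1$ ps. For the nearly resonant $a_{eg}^+$ of ¹⁷³Yb, such a phase would produce a 2% spread.

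In this work we show that the first-order term is exactly zero and derive the terms that replace it. The underlying rotational average is familiar from closed-shell molecules, whose rotational ground state is split mainly by Ramsey's scalar spin–spin coupling [9,10]. Our argument needs no gap between electronic states, includes excitation transfer, and extends to all orders. The symmetry has also been studied numerically and semiclassically for shielded polar molecules [11]. The results below are theoretical, and the final numbers for ¹⁷³Yb are estimates rather than proven bounds.

## Two-orbital interactions with hyperfine coupling

We consider two identical fermionic atoms at zero magnetic field, with reduced mass $\mu$ and any finite set of electronic levels. The coupled-channel Hamiltonian is $H=H_0+W$, where

$$
H_0=-\frac{\hbar^2}{2\mu}\nabla_R^2+h_0+V(\mathbf R),\qquad
W=\sum_{a=1,2}\left(\lambda_1\,\mathbf T_a\cdot\mathbf I_a+\lambda_2\,\mathsf T_a:\mathsf Q_a\right). \tag{1}
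$$

Here $h_0$ contains the atomic energies, including the fine structure. The matrix $V$ may be anisotropic and may transfer the excitation between the atoms. The operator $H_0$ does not act on the nuclear spins. It conserves parity and $\mathbf J=\boldsymbol\ell+\mathbf j_1+\mathbf j_2$, the sum of the rotational and electronic angular momenta.

The two terms of $W$ are the magnetic dipole and electric quadrupole couplings, with $Q_{ij}=\frac32(I_iI_j+I_jI_i)-\delta_{ij}I(I+1)$. The electronic operators $\mathbf T_a(\mathbf R)$ and $\mathsf T_a(\mathbf R)$ have ranks 1 and 2 under $\mathbf J$. The parameters $\lambda_{1,2}$ count orders and have the physical value 1.

We take $V$ and $W$ to be bounded outside a hard core. Beyond an arbitrarily large radius $R_m$, $V$ vanishes and $W$ has its atomic form. We assume that no other pair of atomic levels is degenerate with the entrance threshold, and that $H_0$ has no bound or half-bound state exactly there.

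Rotational invariance allows one s-wave scattering length $a_F$ for each total nuclear spin $F$. Even $F$ occur in the $gg$, $ee$ and $eg^+$ channels, and odd $F$ in $eg^-$. SU($N$) symmetry holds when $a_F$ is constant within each channel. Deviations are expressed through

$$
X=\mathbf I_1\cdot\mathbf I_2,\qquad
Y=\mathsf Q_1:\mathsf Q_2=9X^2+\tfrac92X-3I^2(I+1)^2, \tag{2}
$$

whose eigenvalues $X_F$ and $Y_F$ follow from $X_F=F(F+1)/2-I(I+1)$.

## Selection rule for s-wave collisions

**Selection rule.** *In each channel, $a_F$ is analytic near $\lambda_1=\lambda_2=0$ and has the following properties.*

1. *There is no term linear in $\lambda_1$ or $\lambda_2$.*
2. *The coefficient of $\lambda_1^{n_1}\lambda_2^{n_2}$ is a polynomial in $X_F$ of degree at most $n_1/2+n_2$.*
3. *With $a$, $\alpha_1$ and $\alpha_2$ independent of $F$,*
$$
a_F=a+\lambda_1^2\alpha_1X_F+\lambda_2^2\alpha_2Y_F+O(\lambda^3). \tag{3}
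$$
4. *If a single excitation cannot be transferred and $W$ acts only on the excited atom, $a_F$ is independent of $F$ to all orders.*

The proof is given in the Methods section. It allows open decay channels, so it also covers the complex scattering length $a_{ee}$.

Degenerate molecular curves can be split at first order by $W$. The incoming pair, however, has $J=0$, and $H_0$ preserves this value throughout the collision. It therefore samples the split curves with weights whose first-order shifts cancel. Property 4 shows that the admixture of ³P₁ in the free $e$ atom cannot break the symmetry by itself. Both nuclei must be coupled.

The rule also holds for a nondegenerate $J=0$ level of a molecule or an isotropic trap. Property 1 extends to a nondegenerate level in any lattice site of cubic symmetry, which is close to the geometry of Ref. [2].

## Symmetry breaking at the van der Waals threshold

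A second-order term can still be large if an intermediate state lies close to threshold. The quadrupole coupling needs particular care, because it connects the s-wave to d-waves with the same dissociation limit.

We treat this coupling in the standard quantum-defect model [12–14]. Both channels $\sigma=\pm$ have the potential $-C_6/R^6$, and the chemical region is replaced by an $\ell$-independent phase $\chi_\sigma$. Without hyperfine coupling,

$$
a_{eg}^\sigma=\bar a(1+\kappa_\sigma),\qquad \kappa_\sigma=\cot\chi_\sigma,\qquad
\bar a\simeq0.478\,(2\mu C_6/\hbar^2)^{1/4}. \tag{4}
$$

The hyperfine interaction adds a Hermitian short-range reaction matrix $\mathsf K$. It vanishes at $\lambda=0$, and its expansion consists of factors $W$ joined by $J$-conserving propagators. For total angular momentum $F$ there is one s-wave channel, labelled 0. The other channels, labelled $c$, have even $\ell\ge2$.

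**Threshold formula.** *Within this model, and without expansion in $\mathsf K$,*

$$
a_F=\bar a\left[1+\cot(\chi_\sigma+\delta_F)\right],\qquad
\tan\delta_F=\mathsf K_{00}+\mathsf K_{0c}(\Lambda-\mathsf K_{cc})^{-1}\mathsf K_{c0}. \tag{5}
$$

*The matrix $\Lambda$ is diagonal. In a channel with orbital symmetry $\sigma'$, its entry is $\kappa_{\sigma'}$ for $\ell=2,6,\dots$ and $-1/\kappa_{\sigma'}$ for $\ell=4,8,\dots$*

*Let $\|\mathsf K\|\le\epsilon$, and let $\epsilon'$ bound both $|\mathsf K_{00}|$ and the norm of the coupling from the s-wave to $\ell=4,8,\dots$ If $2\epsilon\le1/|\kappa_\pm|$ and $2\epsilon<\kappa_{\min}=\min|\kappa_\pm|$, then*

$$
|\tan\delta_F|\le\epsilon'+\frac{\epsilon'^2}{\epsilon}+\frac{(\epsilon+\epsilon')^2}{\kappa_{\min}-2\epsilon}. \tag{6}
$$

One factor $W$ cannot connect $J=0$ to $J=0$ or to $J\ge4$. Hence $\epsilon'$ is of second order, and so is the right-hand side of Eq. (6). At that order,

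$$
\delta_F={\rm const}+\beta_\sigma X_F+\gamma_\sigma Y_F
+\left(\frac{|\vartheta_\sigma|^2}{\kappa_\sigma}-\frac{|\vartheta'_\sigma|^2}{\kappa_{-\sigma}}\right)\frac{Y_F}{60I^2(2I-1)^2}, \tag{7}
$$

and $a_F$ changes by $-\bar a(1+\kappa_\sigma^2)\delta_F$. The coefficients $\beta_\sigma$ and $\gamma_\sigma$ come from $\mathsf K_{00}$. The first-order s–d amplitudes $\vartheta_\sigma$ and $\vartheta'_\sigma$ respectively preserve and reverse $\sigma$, and are absent for $I=1/2$. Equation (7) shows that the second order does not vanish in general.

The denominators are fixed by existing data. For ¹⁷³Yb, $C_6=2561$ a.u. [15] gives $\bar a=80.6\,a_0$. The values $a_{eg}^+=1878\,a_0$ and $a_{eg}^-=219.7\,a_0$ [5] then give $\kappa_+=22.3$ and $\kappa_-=1.73$. Both exceed one, so neither d-wave channel enhances the violation. The bound (6) applies for $\epsilon\le0.022$.

## Residual spin dependence in ¹⁷³Yb

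The remaining coefficients depend on the short-range potentials. We estimate them semiclassically in an $LS$-coupled ¹S+³P model, derived in the Supplementary Information. The magnetic term is

$$
\beta_\sigma=\frac{3}{16}\,\delta g^2\,\frac{\Delta}{\hbar}\int(f-f')\,dt,
\qquad 0<f\le1+\frac{|D|}{\Delta}. \tag{8}
$$

Here $\Delta=h\times21.1$ THz is the ³P₁–³P₀ interval, $\delta g$ is the differential $g$-factor, and $D(R)$ is the Σ–Π splitting. The integral runs over one passage through the molecular region. The functions $f$ and $f'$ describe virtual states with the same and the opposite $\sigma$, and they cancel when there is no excitation transfer. The bound on $f$ limits the enhancement caused by approaching curves of the same symmetry.

The Zeeman slope of 110 Hz/G measured in Ref. [2] gives $|\delta g|=7.9\times10^{-5}$, so the prefactor in Eq. (8) is $1.5\times10^{-7}$ per ps. We use $\tau=1$ ps, as in Ref. [1], and take the magnitude of the integral to be 1–10 ps. The upper value allows a time-averaged Σ–Π splitting of about 6000 cm⁻¹.

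The quadrupole amplitudes obey $|\vartheta|,|\vartheta'|\lesssim B_Q\tau/\hbar=8.4\times10^{-3}$, where $B_Q=h\times1339$ MHz is the quadrupole constant of ³P₂ [16]. This lies within the range of Eq. (6). The term $\gamma_\sigma$ is smaller than the d-wave term by a factor of order $\hbar/(\Delta\tau)\approx10^{-2}$, and we drop it.

For $F=0,\dots,5$, Eq. (2) gives $Y_F=420,\ 276,\ 42,\ -174,\ -210,\ 150$. The resulting spreads over $F$ are as follows.

| | $eg^+$ ($F=0,2,4$) | $eg^-$ ($F=1,3,5$) |
|---|---|---|
| Spread of $X_F$ | 10 | 14 |
| Spread of $Y_F$ | 630 | 450 |
| Magnetic phase | $(1.5\text{–}15)\times10^{-6}$ | $(2\text{–}21)\times10^{-6}$ |
| Quadrupole phase | $\lesssim4\times10^{-6}$ | $\lesssim3\times10^{-6}$ |
| Sensitivity $\bar a(1+\kappa^2)$ | $4.0\times10^4\,a_0$ | $321\,a_0$ |
| Estimated spread of $a_F$ | $\lesssim0.8\,a_0$ | $\lesssim0.008\,a_0$ |
| Spread for a phase of $10^{-3}$ | $40\,a_0$ | $0.3\,a_0$ |

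Even the upper values are about 40 to 50 times smaller than the first-order estimate. For $eg^-$ the upper value is 250 times smaller than the $2\,a_0$ resolution of Ref. [2].

These figures assume that no $J=1$ or $J=2$ vibrational level of a higher fine-structure curve lies accidentally close to threshold. Such a level would also reduce the radius of convergence of Eq. (3). For this reason no small numerical bound can hold for all potentials.

## Discussion

Hyperfine coupling changes the s-wave interactions of the two-orbital SU($N$) model only at second order. The leading correction has two coefficients per channel, whatever the value of $N$. In ⁸⁷Sr, where each channel contains five values of $F$, Eq. (3) therefore imposes two linear relations.

For the lattice of Ref. [2], our estimate corresponds to a spread of order 0.1 Hz or less in $U_{eg}^-/h\approx4$ kHz. The s-wave spin-changing amplitude is at most half the spread of $a_F$, whereas the exchange amplitude is $(a_{eg}^+-a_{eg}^-)/2\approx830\,a_0$. The ratio of cross sections is then of order $10^{-7}$ or less, consistent with the absence of spin-changing collisions in that experiment.

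The protection is specific to s-waves. In a p-wave the quadrupole term has a nonzero diagonal element, so a first-order phase of up to about $10^{-3}$ remains possible. A magnetic field supplies a further rank-1 coupling. Besides the atomic Zeeman shifts, it gives short-range terms proportional to $\mathbf B\cdot\mathbf I_a$, whose size relative to Eq. (8) is of order $10^{-3}$ per gauss.

Molecular spectroscopy could test the result. A phase $\delta$ moves a vibrational level by $-(\delta/\pi)\,dE_v/dv$. Van der Waals scaling [17] places the second $eg^+$ level about 0.1 GHz below threshold, with $dE_v/dv\approx h\times0.3$ GHz. A first-order phase would split its $F$ components by about 100 kHz, whereas we expect a splitting on the kilohertz scale or below.

## Methods

**Proof of the selection rule.** We first reduce the scattering problem to a finite interval. Let $h(\lambda)$ be the Hamiltonian of the separated atoms, including $W$. A $j=0$ level carries a single spin-$I$ multiplet, so it is shifted but not split. The threshold is therefore one analytic eigenvalue $E(\lambda)$, with projector $\Pi(\lambda)$. It has no linear term, because tensors of rank 1 and 2 have zero expectation value for $j=0$. Bare and dressed states are identified by the rotationally invariant isometry

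$$
U=\Pi(\lambda)\Pi(0)\,[\Pi(0)\Pi(\lambda)\Pi(0)]^{-1/2}.
$$

Let $u$ be the radial solution at energy $E(\lambda)$ with incoming internal state $\xi$. For $R\ge R_m$, its s-wave threshold component is $u_s=U(R-\mathsf A)\xi$, which defines the scattering-length matrix $\mathsf A$. The other threshold components are proportional to $R^{-\ell}$, and all remaining components are outgoing or decaying. Thus

$$
u'(R_m)-\mathsf Z\,u(R_m)=U\xi,\qquad \mathsf A\xi=R_m\xi-U^\dagger u_s(R_m). \tag{9}
$$

Here $\mathsf Z=z_\ell(h(\lambda)-E(\lambda))$. Near zero, $z_\ell$ is the constant $-\ell/R_m$. Near the other eigenvalues it is the logarithmic derivative of the appropriate free wave, which is analytic. Only finitely many partial waves enter, since the total angular momentum is at most $2I$.

Both $\Pi$ and $\mathsf Z$ are contour integrals of the resolvent of $h(\lambda)$, so they have convergent expansions in $W$. By the threshold assumption, the problem at $\lambda=0$ has a bounded Green function on the finite interval. Its Born series in $W-E(\lambda)+E(0)$ and $\mathsf Z(\lambda)-\mathsf Z(0)$ therefore converges for small $\lambda$. This proves analyticity. No difference between molecular curves is inverted at any step.

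The coefficient of $\lambda_1^{n_1}\lambda_2^{n_2}$ is a sum of products with at most $n_1$ dipole and $n_2$ quadrupole factors. All other factors are spin independent. Each orbital matrix element is thus a sum of spin operators $O_1\otimes O_2$, where $O_a$ contains tensor ranks up to $k_a$ and $k_1+k_2\le n_1+2n_2$.

The entrance states have $J=0$, so $\mathsf A$ commutes with joint rotations of the two nuclei. We may therefore average every term over these rotations. Only scalar products of equal ranks $k\le\min(k_1,k_2)$ survive, and there is one such product for each $k=0,\dots,2I$.

The power $X^n$ contains ranks up to $n$. The powers $1,X,\dots,X^{2I}$ are linearly independent, because $X$ has $2I+1$ distinct eigenvalues. By counting dimensions, the scalar products of rank at most $k$ span exactly the polynomials in $X$ of degree at most $k$. This proves property 2.

A single factor $W$ has rank 1 or 2 on one nucleus and rank 0 on the other. Its average vanishes, which proves property 1. At second order, a nonconstant term needs one factor on each nucleus, with equal ranks. These terms are $X$ and $Y$, which proves property 3. The expression for $Y$ in Eq. (2) follows from $I_{1i}I_{1j}I_{2j}I_{2i}=X^2+X$.

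For property 4, the problem separates into two blocks according to which atom is excited. In each block $\mathsf A$ acts on one nucleus and commutes with rotations, so it is a constant by Schur's lemma.

It remains to identify the channels. The matrix $\mathsf A$ commutes with atom exchange and with the spin swap $(-1)^{2I-F}$. It therefore commutes with the orbital swap, and the statements hold separately for $eg^+$ and $eg^-$.

For a discrete level, the same averaging applies to the perturbation series of the effective Hamiltonian. In a cubic site the linear term still vanishes, because ranks 1 and 2 contain no invariant of the cubic rotation group.

**Derivation of the threshold formula.** Set $R_6=(2\mu C_6/\hbar^2)^{1/4}$, $z=R_6^2/2R^2$ and $y=z-3\pi/8$. The zero-energy solutions are the Bessel functions $\sqrt R\,J_{\pm(2\ell+1)/4}(z)$. The upper sign gives the solution proportional to $R^{-\ell}$ at large $R$. At small $R$ this solution behaves as $R^{3/2}\cos(y-\ell\pi/4)$.

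For $\ell=0$, the growing solution behaves at small $R$ as $R^{3/2}\cos(y+\pi/4)$. We have

$$
\cos(y-\chi)=(\cos\chi+\sin\chi)\cos y-\sqrt2\,\sin\chi\,\cos(y+\pi/4).
$$

The large-$R$ limits of the two solutions then give $a=\bar a(1+\cot\chi)$, with $\bar a=R_6\Gamma(3/4)/[2\sqrt2\,\Gamma(5/4)]$, as in Ref. [12].

The matrix $\mathsf K$ is defined by the small-$R$ form

$$
u_n\simeq R^{3/2}\left[x_n\cos(y-\chi_n)+(\mathsf Kx)_n\sin(y-\chi_n)\right], \tag{10}
$$

where $\chi_n=\chi_\pm$ according to the orbital symmetry of channel $n$. For $\ell>0$, decay at large $R$ requires $(\mathsf Kx)_n=\tan(\ell\pi/4-\chi_n)\,x_n=\Lambda_nx_n$. In the s-wave, $(\mathsf Kx)_0=x_0\tan\delta_F$. Eliminating the channels with $\ell>0$, following Seaton [14], gives Eq. (5).

To prove Eq. (6), we first eliminate $\ell=4,8,\dots$ On these channels $|\Lambda_n|\ge2\epsilon$, so the inverse of $\Lambda-\mathsf K$ has norm at most $1/\epsilon$. The reduced matrix has an s-wave element bounded by $\epsilon'+\epsilon'^2/\epsilon$. Its coupling to $\ell=2,6,\dots$ is bounded by $\epsilon+\epsilon'$, and its block on those channels by $2\epsilon$. Eliminating that block, where $|\Lambda_n|\ge\kappa_{\min}$, gives Eq. (6).

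**Second-order spin dependence.** At the clock threshold $J=\ell$, and parity excludes $\ell=1$. At first order the s-wave therefore couples only to $\ell=2$, through the quadrupole term. By the Wigner–Eckart theorem, the coupling is a combination of

$$
q_a=\frac{\hat{\mathbf R}\cdot\mathsf Q_a\cdot\hat{\mathbf R}}{4I(2I-1)}.
$$

Exchange symmetry restricts it to $\vartheta_\sigma(q_1+q_2)$ when $\sigma$ is preserved and $\vartheta'_\sigma(q_1-q_2)$ when it is reversed. The squared norms involve the orientation averages of $(q_1\pm q_2)^2$. The average of $\hat R_i\hat R_j\hat R_k\hat R_l$ is $(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/15$, so

$$
\overline{(q_1\pm q_2)^2}={\rm const}\pm\frac{Y}{60I^2(2I-1)^2}.
$$

The element $\mathsf K_{00}$ has the form (3), by the same averaging argument as for $\mathsf A$. Substitution in Eq. (5) gives Eq. (7).

## Supplementary Information

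### Spin–spin coupling in closed form

In the molecular frame we take

$$
H_\sigma=\Delta\,\mathbf L\cdot\mathbf S+D_\sigma(R)(1-L_z^2)+V_\sigma(R),
$$

with $L=S=1$. The magnetic hyperfine interaction is approximated by the contact term $b\,\mathbf S\cdot\mathbf I_e$ of the excited atom.

In the free atom, $|\langle{}^3P_1,0|S_z|{}^3P_0\rangle|^2=2/3$. The cross term with the Zeeman coupling $\mu_BBS_z$ produces the differential $g$-factor [18], which here is $|\delta g|=4|b|/3\Delta$. Hence $|b|=h\times1.24$ GHz.

In the Cartesian basis, with the orbital index first, $\mathbf L\cdot\mathbf S\,|kl\rangle=|lk\rangle-\delta_{kl}\sum_i|ii\rangle$. The state that connects to ³P₀ and its energy are

$$
\phi=\frac{r|zz\rangle+|xx\rangle+|yy\rangle}{\sqrt{r^2+2}},\qquad E_0=V_\sigma-\Delta(1+r),
$$

where $r$ is the positive root of $D/\Delta=2/r-1-r$.

The vector $S_z\phi=i(|xy\rangle-|yx\rangle)/\sqrt{r^2+2}$ is an eigenstate lying $r\Delta$ above $E_0$. The vector $S_x\phi=i(|yz\rangle-r|zy\rangle)/\sqrt{r^2+2}$ lies in the block spanned by $|zy\rangle$ and $|yz\rangle$, where

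$$
H_\sigma-E_0=\Delta\begin{pmatrix}2/r&1\\1&1+r\end{pmatrix}.
$$

The $y$ component is equivalent. It follows that

$$
f\equiv\frac\Delta2\sum_i\langle S_i\phi|(H_\sigma-E_0)^{-1}|S_i\phi\rangle
=r-\frac{r-1}{r+2}-\frac{r^2-1}{r(r^2+2)}. \tag{S1}
$$

For $r\ge1$ this gives $f\le r$. For $r\le1$ it gives $1/r-f\ge(1-r^2)/2r-(1-r)/2\ge0$. The equation for $r$ implies $\max(r,1/r)\le1+|D|/\Delta$, which proves the upper bound in Eq. (8). Both blocks are positive definite, so $f>0$.

The function $f'$ is defined by replacing $H_\sigma$ with $H_{-\sigma}$ in the resolvent. Since $\sum_i\|S_i\phi\|^2=2$, it obeys $|f'|\le\Delta/\Delta'$, where $\Delta'(R)$ is the distance to the nearest coupled curve of opposite symmetry.

The part of $\mathbf I_e$ that preserves $\sigma$ is $(\mathbf I_1+\mathbf I_2)/2$, and the part that reverses it is $(\mathbf I_1-\mathbf I_2)/2$. The orientation-averaged second-order potential is therefore

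$$
\delta V=-\frac{b^2}{6\Delta}\left[f\,(\mathbf I_1+\mathbf I_2)^2+f'(\mathbf I_1-\mathbf I_2)^2\right].
$$

Its spin-dependent part is $-b^2(f-f')X/3\Delta$. The semiclassical phase $-\int\delta V\,dt/\hbar$ then gives Eq. (8).

### Quadrupole amplitudes

The axial quadrupole constant of the excited nucleus is $B_Q(3L_z^2-2)$, and each nucleus carries the excitation with weight 1/2. Using $\langle L_z^2\rangle=2/(r^2+2)$, we find

$$
\vartheta_\sigma=-\frac{B_Q}{\hbar}\int\frac{1-r^2}{r^2+2}\,dt. \tag{S2}
$$

The integrand is bounded by one in magnitude and vanishes for separated atoms. The same estimate holds for $\vartheta'_\sigma$ by the Cauchy–Schwarz inequality, because $\|3L_z^2-2\|=2$.

### Curve crossings

At a crossing, the integral of $f'$ is taken as a principal value and the crossed curve is added to Eq. (5) as a closed channel. It contributes $|\mathsf K_{0n}|^2\cot\nu$, where $\nu/\pi$ is the distance to its nearest vibrational level in units of the level spacing.

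Let $w$ be the coupling at the crossing and $s$ the rate at which the two curves separate. Stationary-phase evaluation of the WKB matrix element gives $|\mathsf K_{0n}|^2\lesssim2\pi w^2/\hbar s$. In the present model $w^2\le\frac23I(I+1)b^2$, so $w\le h\times3.0$ GHz.

Even a slow crossing, with $s=\Delta/\tau$, then gives $|\mathsf K_{0n}|^2\lesssim2\times10^{-5}$. This is comparable to the upper values in the table. Reaching a phase of $10^{-3}$ would require $|\cot\nu|\gtrsim60$, which occurs for about 1% of the possible values of $\nu$ at each crossing.
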